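# A sharp uniqueness threshold for Gaussian Kullback–Leibler approximation without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinski, Simpson, Stuart and Weber proved that the best Gaussian approximation of a measure μ on a Hilbert space, in the sense of KL(·‖μ), is unique when μ is strongly log-concave and satisfies a growth condition. We show that convexity, regularity and growth assumptions are all unnecessary once the optimal divergence is below the universal constant $\kappa_*=0.1217\ldots$. This holds in every dimension, for every class of Gaussians that is convex in the natural parameters, with or without quadratic regularisation. Below this level every stationary point is the global minimiser, and minimising sequences converge at an explicit rate. The constant is optimal. For Gaussians with fixed covariance the optimal constant is $0.352\ldots$.

## 1. Introduction

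Let $\mu_0$ be a nondegenerate Gaussian measure with covariance $C_0$ on a separable Hilbert space $H$. Let $\mu$ be a probability measure with $d\mu\propto e^{-\Phi}d\mu_0$, where $\Phi$ is real-valued and measurable. We minimise
$$F(\nu)=\mathrm{KL}(\nu\|\mu)$$
over classes of Gaussian measures. By the Feldman–Hájek theorem, only the set $\mathcal N$ of Gaussians equivalent to $\mu_0$ matters.

### Previous results

Pinski, Simpson, Stuart and Weber [1] prove existence of minimisers over $\mathcal N$ and over its subclasses with fixed mean or fixed covariance (Theorem 3.1). They also prove existence for precisions $C_0^{-1}+\Gamma$ with a Hilbert-norm penalty $\delta\|\Gamma\|^2$ (Theorem 3.10). Minimising sequences converge along subsequences, with no rate.

Their uniqueness theorem (Theorem 3.15 and Corollary 3.16) requires a growth bound on $\Phi$. It also requires $\Phi+\frac\lambda2\|C_0^{-1/2}\cdot\|^2$ to be convex for some $\lambda<1$. It covers neither the penalised problem nor the classes in which $\Gamma$ is a Schrödinger potential.

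In finite dimensions, the objective is convex in mean and square-root covariance when $\mu$ is log-concave [2, 3, 4]. The recent global guarantees in [5, 6] also assume log-concavity. The results I know of beyond log-concavity are local or require symmetry:

- Xu and Campbell [7] prove asymptotic local convexity for large samples.
- Katsevich and Rigollet [8] prove that a smooth concentrated target has exactly one stationary Gaussian in a neighbourhood of its Laplace approximation. They expect it to be the global minimiser, but leave this unproved.
- Margossian, Rankin and Saul [9] obtain uniqueness results for unimodal, elliptically symmetric targets.

### New results

For $\nu_0,\nu_1\in\mathcal N$, the *segment* joining them is
$$\nu_t\propto (d\nu_1/d\nu_0)^t\,\nu_0,\qquad 0\le t\le1 .$$
It lies in $\mathcal N$, and its precision is affine in $t$. Call $\mathcal A\subset\mathcal N$ *e-convex* if it contains the segment joining any two of its members. Examples are $\mathcal N$ itself, the fixed-mean and fixed-covariance classes, and any class with free mean and $\Gamma$ in a convex set. The last includes the Schrödinger, finite-rank and mean-field classes.

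A *quadratic penalty* is a function $R$ on $\mathcal A$ that agrees on each segment with a polynomial in $t$ of degree at most two that is nonnegative on $\mathbb R$. Examples are $R=0$ and $R=\delta\|\Gamma\|^2$. Put $J=F+R$. Call $\nu_0$ *stationary* if
$$\liminf_{t\downarrow0}\,(J(\nu_t)-J(\nu_0))/t\ge0$$
along every segment in $\mathcal A$ starting at $\nu_0$. Local minimisers are stationary.

Throughout, $Z,Z_1,Z_2,\dots$ are independent standard normals and $S=Z_1Z_2$. Define $s_*>0$ and $\kappa_*$ by
$$\mathbb E[(S^2-1)\log(s_*^2+S^2)]=1,\qquad \kappa_*=\log(1+s_*^2)-\mathbb E\log(s_*^2+S^2). \tag{1}$$
Define $s_0,\kappa_0$ in the same way with $Z$ in place of $S$. Numerically,
$$s_*\approx1.526,\quad \kappa_*=0.1217\ldots,\qquad s_0\approx0.612,\quad \kappa_0=0.352\ldots$$
The left side of the first equation in (1) is strictly decreasing in $s$, so the roots are unique. For $S$ this is shown in §4. For $Z$ the left side equals $2\mathbb E[Z^2/(s^2+Z^2)]$.

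**Theorem 1.** *Let $\mathcal A$ be e-convex, let $R$ be a quadratic penalty, and let $\kappa=\kappa_*$. If all members of $\mathcal A$ have the same covariance, one may take $\kappa=\kappa_0$ instead.*

*(a) If $\nu_0\ne\nu_1$ in $\mathcal A$ both satisfy $J<\kappa$, then $J(\nu_t)<\max\{J(\nu_0),J(\nu_1)\}$ for $0<t<1$.*

*(b) Any stationary point $\nu_*$ with $J(\nu_*)<\kappa$ is the unique global minimiser. In particular, there is at most one minimiser if $\inf_{\mathcal A}J<\kappa$.*

*(c) For such $\nu_*$ and every $\nu\in\mathcal A$ with $J(\nu)<\kappa$,*
$$\|\nu-\nu_*\|_{\rm tv}^2\le\frac{J(\nu)-J(\nu_*)}{\kappa-J(\nu)} .$$

**Theorem 2 (both constants are optimal).** *Let $\dim H\ge2$ and $\varepsilon>0$. There are a target $\mu$ and an e-convex class on which $F$ has two distinct minimisers, with value below $\kappa_*+\varepsilon$. The same holds with $\kappa_0+\varepsilon$ for the class of Gaussians with covariance $C_0$.*

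For one particular class, such as $\mathcal N$, the best threshold may exceed $\kappa_*$. I do not determine it for $\mathcal N$.

For completeness we also remove strong convexity and the growth condition from the uniqueness theorem of [1], whose hypotheses imply log-concavity [1, Remark 3.17].

**Theorem 3.** *Let $\mu$ be log-concave, and let $\mathcal A$ be $\mathcal N$ or a fixed-mean or fixed-covariance class. If $\inf_{\mathcal A}F<\infty$, there is at most one minimiser.*

Theorem 1 has two ingredients. A sharp inequality for Gaussian quadratic polynomials shows that $J$ has no local maximum below $\kappa$ along a segment. A deformation of the target then shows that two points below $\kappa$ cannot be separated by a high barrier either.

## 2. A differential inequality along segments

Fix $\nu_0\ne\nu_1$ in $\mathcal N$. We use the standard normal form for equivalent Gaussians [10, §6.4]. There are measurable affine functionals $X_i$, generating the Borel σ-field up to null sets, that are independent $N(0,1)$ under $\nu_0$ and independent $N(m_i,\sigma_i^2)$ under $\nu_1$. Moreover $\sum m_i^2+\sum(\sigma_i-1)^2<\infty$.

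Put $L=\log(d\nu_1/d\nu_0)$, write $\mathbb E_t$ for expectation under $\nu_t$, and set
$$\psi(t)=\log\mathbb E_0e^{tL},\qquad p_t=e^{tL-\psi(t)},\qquad v=\psi''(t)>0,\qquad T=\frac{L-\psi'(t)}{\sqrt v}.$$
The function $\psi$ is finite on a neighbourhood of $[0,1]$. Under $\nu_t$ the $X_i$ are independent Gaussians, and $L$ is a sum of quadratic polynomials in the individual $X_i$. So under $\nu_t$ the variable $T$ has the form
$$T=\sum_i\Big[\tfrac{\ell_i}2(Z_i^2-1)+a_iZ_i\Big],\qquad w_i:=\ell_i^2+2a_i^2,\qquad\sum_iw_i=2. \tag{2}$$
If the two covariances agree, $T$ is standard normal. In general,
$$|v'|/v^{3/2}=|\mathbb ET^3|=\Big|\sum\ell_i(3w_i-\ell_i^2)/2\Big|\le\sum w_i^{3/2}\le2\sqrt2. \tag{3}$$

The following inequality is proved in §4.

**Proposition 4.** *Let $s=s_*$. For every $T$ of the form (2) there is $b\in[-\frac12,\frac12]$ such that, with $N=s^2+1+b^2$ and $q=(s^2+(T-b)^2)/N$,*
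$$\frac1N-\mathbb E[q\log q]\ge\kappa_*. \tag{4}$$

By (1), equality holds for $T=S$ and $b=0$. Likewise, for $T=Z$, $s=s_0$ and $b=0$, the left side equals $\kappa_0$. We use this second choice in the fixed-covariance case.

Let $\rho$ be any measure equivalent to $\mu_0$, of mass at most one, such that $\mathrm{KL}(\nu_i\|\rho)=\mathbb E_i\log(d\nu_i/d\rho)$ is finite for $i=0,1$. Put $f_\rho(t)=\mathrm{KL}(\nu_t\|\rho)$. The function $\log(d\rho/d\nu_0)$ is integrable under both $\nu_0$ and $\nu_1$. By dominated convergence, $f_\rho$ is continuous on $[0,1]$ and smooth on $(0,1)$.

**Lemma 5.** *Let $h=f_\rho+P$, where $P$ is a polynomial of degree at most two that is nonnegative on $\mathbb R$. At each $t\in(0,1)$, with $b,N$ as above,*
$$\frac{h''}v-\frac{2b\,h'}{\sqrt v}\ge N(\kappa-h). \tag{5}$$
*In particular, $h\ge\kappa$ at every interior local maximum.*

*Proof.* Fix $t$, and put $f=f_\rho$ and $W=\log(d\rho/d\nu_t)$. Differentiating $f(t+\tau)=\mathrm{KL}(\nu_{t+\tau}\|\nu_t)-\mathbb E_{t+\tau}W$ at $\tau=0$ gives
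$$f=-\mathbb E_tW,\qquad f'/\sqrt v=-\mathbb E_t[TW],\qquad f''/v=1-\mathbb E_t[(T^2-1)W].$$
Now $q=1+(T^2-1-2bT)/N$ is a probability density with respect to $\nu_t$. Since $\mathrm{KL}(q\nu_t\|\rho)\ge0$, we have $\mathbb E_t[qW]\le\mathbb E_t[q\log q]$. Therefore
$$Nf+f''/v-2bf'/\sqrt v\ \ge\ 1-N\,\mathbb E_t[q\log q]\ \ge\ N\kappa .$$
A nonnegative quadratic satisfies $(P')^2\le2PP''$. Since $N\ge1$ and $|2b|\le1$,
$$NP+P''/v\ge2\sqrt{PP''/v}\ge 2bP'/\sqrt v .$$
Adding the two inequalities gives (5). ∎

## 3. Proof of Theorem 1

### Part (a)

Let $h(t)=J(\nu_t)=f_\mu(t)+P(t)$ and $\varepsilon=\max\{h(0),h(1)\}<\kappa$. It suffices to show that $\max h\le\varepsilon$, because Lemma 5 then excludes equality at an interior point.

Call a function on an interval $[0,\tau]\subset[0,1]$ *admissible* if it has the form in Lemma 5 and is at most $\varepsilon$ at both endpoints. By Lemma 5, **the maximum of an admissible function never lies in $(\varepsilon,\kappa)$.** Hence the property "maximum $\le\varepsilon$" is preserved under continuous deformation through admissible functions. We use two such deformations.

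For $\tau\in(0,1]$ and $w\in[0,1]$, put $\rho=(1-w)\nu_0+w\nu_\tau$ and
$$I(\tau,w)=(1-w)\mathrm{KL}(\nu_0\|\rho)+w\,\mathrm{KL}(\nu_\tau\|\rho).$$
This is the mutual information of a binary-input channel, and the next facts are standard in that setting [11]. Replacing $\rho$ by $\mu$ on the right adds $\mathrm{KL}(\rho\|\mu)\ge0$. Hence $I(1,w)\le\varepsilon$. From
$$I=\mathbb E_0\big[wp_\tau\log p_\tau-(1-w+wp_\tau)\log(1-w+wp_\tau)\big]$$
we see that $I$ is strictly concave in $w$ and vanishes at $w=0,1$. Differentiation gives
$$\partial_wI=\mathrm{KL}(\nu_\tau\|\rho)-\mathrm{KL}(\nu_0\|\rho),\qquad
\partial_\tau I=w\,\mathrm{Cov}_{\nu_\tau}\Big(L,\log\frac{p_\tau}{1-w+wp_\tau}\Big)\ge0 .$$
The covariance is nonnegative because its second argument is an increasing function of $L$.

Let $w(\tau)\in(0,1)$ maximise $I(\tau,\cdot)$. It is unique, hence continuous in $\tau$. Let $\rho_\tau$ be the corresponding mixture. Then
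$$\mathrm{KL}(\nu_0\|\rho_\tau)=\mathrm{KL}(\nu_\tau\|\rho_\tau)=I(\tau,w(\tau))\le I(1,w(\tau))\le\varepsilon .$$
So $f_{\rho_\tau}$ is admissible on $[0,\tau]$. Its maximum there is continuous in $\tau$ by dominated convergence. By convexity of KL, that maximum is at most $\max_{t,t'\le\tau}\mathrm{KL}(\nu_t\|\nu_{t'})$, which tends to $0$ as $\tau\downarrow0$. Consequently $\max_{[0,1]}f_{\rho_1}\le\varepsilon$.

For the second deformation, let $r\in[0,1]$. The geometric mean $\rho_1^{1-r}\mu^r$ has mass at most one by Hölder's inequality. Thus
$$(1-r)f_{\rho_1}+rh=f_{\rho_1^{1-r}\mu^r}+rP$$
is admissible on $[0,1]$. Letting $r$ run from $0$ to $1$ gives $\max h\le\varepsilon$.

### Parts (b) and (c)

Consider a nontrivial segment on which $h$ is minimal at $0$ and $\Delta:=\kappa-h(1)>0$. Part (a), applied to subsegments, shows that $h$ is increasing. Use the parameter $\sigma=\int_0^t\sqrt v$, which ranges over an interval $[0,\Sigma]$. Then
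$$h_\sigma=h'/\sqrt v\ge0,\qquad h_{\sigma\sigma}=h''/v-h_\sigma v'/(2v^{3/2}).$$

First take $\kappa=\kappa_*$, so that $N>3$ because $s_*>1.52$ (see (8) below). With $a=1+\sqrt2$, (3) and (5) give $h_{\sigma\sigma}+ah_\sigma\ge3\Delta$. Hence
$$h_\sigma\ge3\Delta(1-e^{-a\sigma})/a. \tag{6}$$
Integrate, and use $y-1+e^{-y}\ge y^2/(2+y)$ for $y\ge0$:
$$h(1)-h(0)\ge\frac{3\Delta\Sigma^2}{2+a\Sigma}.$$
The distance $\theta=\|\nu_1-\nu_0\|_{\rm tv}$ satisfies $\theta\le1$ and $\theta\le\frac12\int_0^1\mathbb E_t|L-\psi'|\,dt\le\Sigma/2$. Therefore
$$h(1)-h(0)\ge\frac{12\Delta\theta^2}{2+2a}\ge\Delta\theta^2. \tag{7}$$

In the fixed-covariance case $b=0$ and $v$ is constant, so $h_{\sigma\sigma}\ge\Delta$. Then $h_\sigma\ge\Delta\sigma$, and again $h(1)-h(0)\ge\Delta\Sigma^2/2\ge\Delta\theta^2$.

Now let $\nu_1=\nu_*$ be stationary with $J(\nu_*)<\kappa$. Suppose some $\nu_0\ne\nu_1$ in $\mathcal A$ has $J(\nu_0)\le J(\nu_1)$. Replace $\nu_0$ by a minimiser of $J$ on the segment; by (a) it still differs from $\nu_1$. By (6), or its fixed-covariance analogue, $h'$ is bounded below by a positive constant near $t=1$. This contradicts stationarity along the reversed segment and proves (b). Part (c) is (7) for the segment from $\nu_*$ to $\nu$. ∎

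## 4. Proof of Proposition 4

We compare characteristic functions, in the spirit of Haagerup's proof of the sharp Khintchine inequality [12]. Integrals without limits are over $\xi\in(0,\infty)$. Write
$$z=\xi^2,\qquad x=\frac z{1+z},\qquad c=(1+z)^{-1/2}=\mathbb Ee^{i\xi S},\qquad k=(1+s\xi)e^{-s\xi}.$$
We use the elementary formulas
$$\log\Big(1+\frac{y^2}{s^2}\Big)=2\int(1-\cos\xi y)\frac{e^{-s\xi}}\xi\,d\xi,\qquad
\frac{y^2}{s^2+y^2}=s\int(1-\cos\xi y)e^{-s\xi}d\xi .$$

### Step 1. Constants

Let $A(s)=\int ce^{-s\xi}d\xi$. Integration by parts gives
$$\alpha:=\int\xi c^3e^{-s\xi}d\xi=s\int(1-c)e^{-s\xi}d\xi=1-sA,$$
$$\beta:=\int\xi c^3k\,d\xi=3\int\xi c^5e^{-s\xi}d\xi=1+s^2A',\qquad
\gamma:=\int\xi c^5k\,d\xi=\frac{1-s^2\alpha}3 .$$
Since $c+c''=\xi^2(c^3+3c^5)$,
$$\mathbb E[(S^2-1)\log(s^2+S^2)]=2\int(c+c'')\frac{e^{-s\xi}}{\xi}\,d\xi=2(\alpha+\beta).$$
Both $\alpha$ and $\beta$ decrease strictly from $1$ to $0$ as $s$ increases. So $s_*$ is well defined.

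In terms of the Struve and Bessel functions, $A=\frac\pi2(\mathbf H_0-Y_0)$. Their power series give $A(1.52)=0.55071$ and $A'(1.52)=-0.28613$, each to within $10^{-5}$. At $s=1.52$ this yields $\alpha<0.163$ and $\alpha+\beta>0.501$. From now on $s=s_*$, so that
$$s>1.52,\qquad\alpha<0.163,\qquad\alpha+\beta=\tfrac12. \tag{8}$$

### Step 2. A Fourier criterion

Let $\Psi(y)=(s^2+y^2)\log(s^2+y^2)$. Apply the elementary formulas to $\Psi''$ and integrate twice:
$$\Psi(y)=s^2\log s^2+(1+\log s^2)y^2+4\int\Big(\cos\xi y-1+\frac{\xi^2y^2}2\Big)\frac k{\xi^3}\,d\xi .$$
Let $K$ be the left side of (4), let $N_0=s^2+1$, and let $\chi(\xi)=\mathbb E\cos\xi(T-b)$. Then
$$NK=1+N\log N-\mathbb E\Psi(T-b),\qquad N_0\kappa_*=1+N_0\log N_0-\mathbb E\Psi(S).$$
Subtract these identities. Use $N\log N-N_0\log N_0\ge b^2(1+\log N_0)$ and the identity $\log(N_0/s^2)-\kappa_*=2\int(1-c)e^{-s\xi}\xi^{-1}d\xi$, which follows from (1). The result is
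$$\frac N4(K-\kappa_*)\ge\int\Big(c-\chi-\frac{b^2z}2\Big)\frac k{\xi^3}\,d\xi+\frac{b^2}2\int(1-c)\frac{e^{-s\xi}}\xi\,d\xi .$$
Since $z-cx=z(1-c)+z^2c^3$, we also have
$$\int(z-cx)\frac k{\xi^3}\,d\xi-\int(1-c)\frac{e^{-s\xi}}\xi\,d\xi=\alpha+\beta=\frac12 .$$
It therefore suffices to find $b\in[-\frac12,\frac12]$ such that
$$\int\Big[c\Big(1-\frac{b^2x}2\Big)-\chi\Big]\frac k{\xi^3}\,d\xi\ \ge\ \frac{b^2}4. \tag{9}$$

### Step 3. The characteristic function of T

Assume that $w_1$ is the largest weight. Replacing $(T,b)$ by $(-T,-b)$ if necessary, assume also that $\ell_1\ge0$.

The $j$-th summand in (2) has log-characteristic function
$$-\frac12\log(1-i\ell_j\xi)-\frac{i\ell_j\xi}2-\frac{a_j^2z}{2(1-i\ell_j\xi)}
=-\frac z4\int_0^{w_j}\frac{du}{1-i\xi\lambda_j(u)},$$
where $\lambda_j(u)=\operatorname{sgn}(\ell_j)\min\{\sqrt u,|\ell_j|\}$. Write the sum over $j$ as $\log r-i\theta$, so that $\chi=r\cos(\theta+b\xi)$. Then $|\theta|\le z/4$, and for every $y\ge0$,
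$$-\log r+y\theta=\frac z4\sum_j\int_0^{w_j}Q_y(\xi\lambda_j(u))\,du,\qquad Q_y(\zeta)=\frac{1+y\zeta}{1+\zeta^2}. \tag{10}$$
We shall also use that every nonincreasing function $\omega$ satisfies
$$\sum_{j\ge2}\int_0^{w_j}\omega\ \ge\ \int_0^{2-w_1}\omega. \tag{11}$$

### Step 4. Two cases with b = 0

**Case $w_1\le1$.** By (10) with $y=0$ and concavity,
$$-4\log r\ge\sum\log(1+w_jz)\ge2\log(1+z).$$
So $\chi\le r\le c$, and (9) holds.

From now on $w_1=1+d$ with $0<d\le1$.

**Case $\ell_1^2\le1/3$.** By (10) and (11),
$$-4\log r\ge\log(1+z/3)+\frac{(2/3+d)z}{1+z/3}+\log(1+(1-d)z).$$
The right side is concave in $d$, and is at least $2\log(1+z)$ at $d=0$. Hence $r\le ce^{-dM}\le c(1-d+de^{-M})$, where
$$4M(z)=\log(1+z/3)+\frac{5z}{3+z}-2\log(1+z),\qquad 4M'(z)=\frac{z(7-z)}{(3+z)^2(1+z)} .$$
Thus $M$ increases from $0$ on $[0,7]$. Since $4M(1)=\frac54-\log3$, we have $1-e^{-M(1)}>1/30$. For $z\ge7$ we have $4M'\ge-1/z$, so $e^{-M}\le(z/7)^{1/4}$.

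The function $k$ is decreasing, and $1/(\sqrt2\,\xi)\le c\le1/\xi$ for $\xi\ge1$. Therefore
$$\frac1{d\,k(\sqrt7)}\int(c-r)\frac k{\xi^3}\,d\xi\ge\int_1^{\sqrt7}\frac{d\xi}{30\sqrt2\,\xi^4}-\int_{\sqrt7}^\infty\frac{(\xi/\sqrt7)^{1/2}-1}{\xi^4}\,d\xi
=\frac{1-7^{-3/2}}{90\sqrt2}-\frac{7^{-3/2}}{15}>0 .$$
Again (9) holds.

### Step 5. The remaining case

Let $w_1=1+d$ and $\ell_1^2>1/3$. Now the modulus $r$ alone is not enough, and we use the phase. Take $b=d/2$.

Let $r_d,\theta_d$ be the values of $r,\theta$ for the two-term polynomial with $\ell_1=\sqrt{1+d}$, $\ell_2=-\sqrt{1-d}$ and no linear part:
$$r_d=c(1-d^2x^2)^{-1/4},\qquad\theta_d=\frac{\xi x}4\int_0^d\Big(\frac{\sqrt{1+u}}{1+xu}+\frac{\sqrt{1-u}}{1-xu}\Big)du .$$
By Cauchy–Schwarz the integrand is at least $\frac12\big((1+u)^{1/4}+(1-u)^{1/4}\big)^2$. This function is decreasing, and its mean on $[0,1]$ is $\frac{2\sqrt2}3+\frac12B(\frac12,\frac54)>1.8$, where $B$ is the beta function. Hence
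$$\theta_d+b\xi\ge d\,\xi g,\qquad g:=\tfrac12+\tfrac9{20}x .$$
Define
$$X=\begin{cases}\xi g,&\xi\le2,\\ \pi/2,&2<\xi\le5/2,\\0,&\xi>5/2,\end{cases}\qquad\qquad\varphi=\min\{dX,\pi/2\}.$$
Then $X\le\min\{\xi g,\ 0.86\,\xi,\ 1.72\}$ and $\xi X\le5\pi/4$. In particular $\varphi\le\theta_d+b\xi$.

**Claim:** $\chi\le r_d\cos\varphi$.

For $\varphi=0$ this follows from $r\le r_d$, a consequence of (10) and (11) with $y=0$. So let $\xi\le5/2$ and $0<\varphi<\pi/2$. The case $\varphi=\pi/2$ follows by applying the same argument to smaller angles and passing to the limit.

Put $y=\tan\varphi$. The function $Q_y$ increases on $[-\cot\frac\varphi2,\tan\frac\varphi2]$ and decreases on $[\tan\frac\varphi2,\infty)$. From $\tan\frac\varphi2\le2\varphi/\pi$ and $d\sqrt{1-d}\le2/(3\sqrt3)$ we obtain
$$\tan\frac\varphi2\le\frac{1.72\,\xi}\pi<\ell_1\xi,\qquad\xi\sqrt{1-d}\,\tan\frac\varphi2\le\frac5{3\sqrt3}<1 .$$
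The first inequality gives $Q_y(\xi\lambda_1(u))\ge Q_y(\xi\sqrt u)$. The second shows that $u\mapsto Q_y(-\xi\sqrt u)$ is nonincreasing on $[0,1-d]$. It follows that, for $j\ge2$,
$$Q_y(\xi\lambda_j(u))\ge Q_y(-\xi|\lambda_j(u)|)\ge Q_y(-\xi\sqrt u).$$
Now (10) and (11) give $re^{-y\theta}\le r_de^{-y\theta_d}$.

By concavity of $\log\cos$, we have $\cos\vartheta\le e^{-y(\vartheta-\varphi)}\cos\varphi$ for $|\vartheta|<\pi/2$. This inequality is trivial for $\pi/2\le|\vartheta|\le\pi$. Since $|\theta+b\xi|\le\frac{25}{16}+\frac54<\pi$, we conclude that
$$\chi\le r_d\,e^{-y(\theta_d+b\xi-\varphi)}\cos\varphi\le r_d\cos\varphi .$$
This proves the claim.

Put $\eta=X^2/3<1$. For $0\le\vartheta\le\sqrt3$, the binomial series gives
$$\cos\vartheta\le1-\vartheta^2/2+\vartheta^4/24\le(1-\vartheta^2/3)^{3/2}.$$
Hence $\chi\le c\,\Omega(d^2)$, where
$$\Omega(t)=(1-t\eta)^{3/2}(1-tx^2)^{-1/4}.$$
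With $U=\eta/(1-t\eta)$ and $V=x^2/(1-tx^2)$, one computes $\Omega''/\Omega=\frac34(U-V/2)^2+V^2/8\ge0$. So $\Omega(d^2)\le1-d^2+d^2\Omega(1)$. After division by $d^2$, (9) therefore follows from one inequality that no longer involves $T$:
$$\int c\Big(1-\frac x8-\Omega(1)\Big)\frac k{\xi^3}\,d\xi\ge\frac1{16}. \tag{12}$$

### Step 6. Proof of (12)

Put
$$G=\frac x8+\frac{x^2}{10}+\frac{9zx^2}{20},\qquad D=\Omega(1)-1+G.$$
The left side of (12) equals $\frac9{20}\beta-\frac7{20}\gamma-\int cDk\,\xi^{-3}d\xi$. By (8),
$$\frac9{20}\beta-\frac7{20}\gamma-\frac1{16}=\frac{11}{240}-\frac{\alpha(27-7s^2)}{60}>0.0164 .$$
It remains to show that $\int cDk\,\xi^{-3}d\xi\le0.0164$.

**The range $\xi\le2$.** Here $x\le4/5$ and $\eta=zg^2/3$. Expanding gives $\frac32\eta-\frac14x^2=G+zx^2/800\ge G$.

Since $g^2-1.9x(1-x)=(0.5-1.45x)^2\ge0$, we have
$$\eta\ge1.9x^2/3\ge x^2/1.6\ge1-\sqrt{1-x^2}.$$
Thus $\delta:=1-(1-\eta)^2/(1-x^2)$ lies in $[0,2\eta]$, and
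$$\Omega(1)=(1-\eta)(1-\delta)^{1/4}\le(1-\eta)\Big(1-\frac\delta4\Big)=1-\frac{3\eta}2+\frac{x^2}4+\frac{\eta^2}4+\frac{\delta(\eta-x^2)}4 .$$
Consequently $D\le\eta^2/4+\eta(\eta-x^2)_+/2$, that is,
$$\frac{cD}{\xi^3}\le\frac{\xi\sqrt{1-x}\,g^4}{36}+\frac{\sqrt x\,g^2\,\big(g^2-3x(1-x)\big)_+}{18}.$$

The function $\sqrt{1-x}\,g^4$ is maximal at $x=62/81$, where it is less than $1/4$. So the first term is at most $\xi/144$.

The convex quadratic $g^2-3x(1-x)$ equals $1/4$ at $x=0$, is negative at $x=1/8$ and $x=2/3$, and equals $0.2596$ at $x=4/5$. So the second term is at most $\xi/200$ for $z\le1/7$, vanishes for $1/7\le z\le2$, and is at most $1/100$ for $2\le z\le4$.

**The range $\xi>2$.** Here
$$G=0.45z-0.325x-0.35x^2\le0.45z-0.484,\qquad c/\xi^3\le z^{-2}.$$
For $\xi\le5/2$ we have $\Omega(1)\le(1-\pi^2/12)^{3/2}(1-(25/29)^2)^{-1/4}<0.106$. For $\xi>5/2$ we have $c\,\Omega(1)=(1+2z)^{-1/4}<0.522$. Also
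$$\frac{0.45z-1.378}{z^2}\le\frac{0.45^2}{4\cdot1.378}<0.0368.$$
Hence $cD/\xi^3\le0.0368+0.522\,\xi^{-3}\mathbf 1_{\xi>5/2}$.

**Integration.** All these majorants are nonnegative, and $k\le\bar k:=(1+\frac32\xi)e^{-3\xi/2}$. We have
$$\int_a^\infty\bar k\,d\xi=(a+\tfrac43)e^{-3a/2},\qquad\int_0^2\xi\bar k\,d\xi=\tfrac43(1-7e^{-3}).$$
The function $\xi^{2.9}\bar k$ decreases for $\xi\ge5/2$, so $\int_{5/2}^\infty\bar k\,\xi^{-3}d\xi\le\bar k(5/2)/(4.9\cdot6.25)$. The contributions are as follows.

| Majorant | Range of $\xi$ | Bound on its integral against $\bar k$ |
|---|---|---|
| $\xi/144$ | $(0,2]$ | 0.00604 |
| $\xi/200$ | $(0,1/\sqrt7]$ | 0.00036 |
| $1/100$ | $[\sqrt2,2]$ | 0.00164 |
| $0.0368$ | $(2,\infty)$ | 0.00611 |
| $0.522\,\xi^{-3}$ | $(5/2,\infty)$ | 0.00191 |

Their sum is $0.01606<0.0164$. This proves (12) and Proposition 4. ∎

## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2

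Realise $Z_1,Z_2$ as continuous affine functionals on $(H,\mu_0)$. Take
$$\mu=\frac{s^2+S^2}{s^2+1}\,\mu_0,\qquad\mathcal A=\{\nu^\tau\propto e^{\tau S}\mu_0:\ |\tau|<1\},\qquad s<s_*.$$
This is an e-convex class of Gaussians. The function $f(\tau)=F(\nu^\tau)$ is smooth and even. It tends to infinity as $|\tau|\to1$, because sublevel sets of KL are tight while the variance of $Z_1$ under $\nu^\tau$ diverges. By the computation in Lemma 5 and the monotonicity in Step 1,
$$f''(0)=1-\mathbb E[(S^2-1)\log(s^2+S^2)]<0 .$$
So the minimum is attained at a pair $\pm\tau\ne0$. Its value is less than
$$f(0)=\log(1+s^2)-\mathbb E\log(s^2+S^2),$$
which tends to $\kappa_*$ as $s\uparrow s_*$.

For the class with covariance $C_0$, take $\mu\propto(s^2+Z_1^2)\mu_0$ with $s<s_0$. A minimiser exists by [1, Theorem 3.1]. The same second-derivative computation shows that it is not $\mu_0$. Reflecting it through the mean of $\mu_0$ gives a second minimiser. Finally, $F(\mu_0)\to\kappa_0$ as $s\uparrow s_0$. ∎

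### Proof of Theorem 3

Suppose $\nu_0\ne\nu_1$ are minimisers, and use the coordinates $X_i$ of §2. Each $X_i$ is a limit in $\mu$-probability of continuous affine functionals. Log-concavity is preserved by affine images and weak limits, and absolutely continuous log-concave measures on $\mathbb R^n$ have log-concave densities [13]. So $(X_1,\dots,X_n)$ has a density $e^{-V_n}$ under $\mu$, with $V_n$ convex.

If the $X_i$ are independent $N(b_i,c_i^2)$ under $\nu$, the divergence between the $n$-dimensional marginals of $\nu$ and $\mu$ is
$$\mathbb EV_n\big((b_i+c_iZ_i)_{i\le n}\big)-\sum_{i\le n}\log c_i+\text{const}. \tag{13}$$
It increases to $F(\nu)$ as $n\to\infty$. Following McCann [14] and [1], let $\bar\nu\in\mathcal A$ have $b_i=m_i/2$ and $c_i=(1+\sigma_i)/2$. Convexity of $V_n$ gives
$$F(\bar\nu)\le\frac{F(\nu_0)+F(\nu_1)}2-\sum_i\log\frac{1+\sigma_i}{2\sqrt{\sigma_i}} .$$
Minimality forces $\sigma_i=1$ for all $i$.

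Thus $L=aZ-a^2/2$, with $a\ne0$ and $Z$ standard normal under $\nu_0$. By (13), $F(\nu_t)$ is convex in $t$, hence constant on $[0,1]$. Put $u(Z)=\mathbb E_0[\log(d\mu/d\nu_0)\mid Z]$. Then
$$F(\nu_t)=t^2a^2/2-\mathbb Eu(Z+ta).$$
By uniqueness of Laplace transforms, $u(y)=y^2/2+\text{const}$ almost everywhere. This gives $\mathbb Ee^{u(Z)}=\infty$, whereas Jensen's inequality gives $\mathbb Ee^{u(Z)}\le1$, a contradiction. ∎

## 6. Two applications

### Rough potentials

Let $\Phi$ be any measurable function with $\sup\Phi-\inf\Phi\le0.98$. By Hoeffding's lemma,
$$F(\mu_0)=\log\mathbb E_{\mu_0}e^{-(\Phi-\mathbb E_{\mu_0}\Phi)}\le0.98^2/8<\kappa_* .$$
So every e-convex class containing $\mu_0$ has at most one minimiser. The regularised problem of [1, Theorem 3.10] has exactly one minimiser for every penalty weight, and all its minimising sequences converge at the rate in Theorem 1(c).

### The Katsevich–Rigollet solution is the global minimiser

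Let $\mu\propto e^{-nv}$ on $\mathbb R^d$ satisfy Assumptions 1–3 of [8], with their constants $a_3,a_4,q,c_0$. Let $m^*$ be the mode, and put $H_v=\nabla^2v(m^*)$ and $\epsilon=a_3d/\sqrt n+a_4d^2/n$. The assumptions include
$$\|\nabla^3v(y)\|_{H_v}\le a_3\big(1\vee\sqrt{n/d}\,\|y-m^*\|_{H_v}\big)^q.$$
It is proved in [8] that there is a stationary Gaussian $\hat\nu=N(\hat m,\hat S)$ with
$$\hat S\preceq2(nH_v)^{-1},\qquad n\|\hat m-m^*\|_{H_v}^2\le8,\qquad\|\mu-\hat\nu\|_{\rm tv}\le C(q,c_0)\,\epsilon .$$

**Corollary 6.** *If $\epsilon$ is below a constant depending only on $q$ and $c_0$, then $\hat\nu$ is the unique global minimiser of $F$ over all Gaussians.*

*Proof.* Write $d\mu/d\hat\nu=e^{-W-F(\hat\nu)}$, and regard $W$ as a function of the standardised variable $\hat S^{-1/2}(y-\hat m)$. It has mean zero under $\hat\nu$. As observed in [8], stationarity makes it orthogonal to all polynomials of degree at most two. The Hermite expansion and the bounds above give
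$$\mathbb EW^2\le\mathbb E\|\nabla^3W\|_{\rm HS}^2\le d^2\,\mathbb E\|\nabla^3W\|_{\rm op}^2\le C(q)\,a_3^2d^2/n .$$
For small $\epsilon$, both $\|W\|_{L^2(\hat\nu)}$ and $\|\mu-\hat\nu\|_{\rm tv}$ are therefore at most $1/40$. By Chebyshev's and Markov's inequalities,
$$\hat\nu(W<-0.05)\le\tfrac14,\qquad \hat\nu(d\mu/d\hat\nu<0.95)\le\tfrac12.$$
Evaluating at a point outside both events gives $F(\hat\nu)\le0.05-\log0.95<\kappa_*$. Theorem 1(b) now applies. ∎
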